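# A short proof of Turán's inequality and nonnegative linearization for associated symmetric Pollaczek polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahler proved that the associated symmetric Pollaczek polynomials have strictly increasing recurrence coefficients, satisfy Turán's inequality, and have nonnegative linearization coefficients. We give a short, self-contained proof with no case distinctions. The monotonicity, which was the difficult part, follows by subtracting two consecutive instances of one recurrence. We also give direct proofs of the accompanying amenability theorem and of the extension to a larger parameter range.

## 1. The theorem and earlier work

Let $\alpha>-\frac12$ and $\lambda,\nu\ge0$. Put
$$\beta=2\alpha+1,\qquad t_n=n+\nu,\qquad d_n=2t_n+\beta+2\lambda .$$
Define $c_n$ and $a_n=1-c_n$ by
$$c_0=0,\qquad a_nc_{n+1}=\frac{(t_n+1)(t_n+\beta)}{d_nd_{n+1}}\quad(n\ge0).\tag{1}$$
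The associated symmetric Pollaczek polynomials are given by $P_{-1}=0$, $P_0=1$ and
$$xP_n=a_nP_{n+1}+c_nP_{n-1}\quad(n\ge0).\tag{2}$$
In particular $P_n(\pm1)=(\pm1)^n$.

**Theorem 1** (Kahler [3, Theorem 4.1]). *For all $\alpha>-\frac12$ and $\lambda,\nu\ge0$:*

(a) *$0=c_0<c_1<c_2<\dots<\frac12$.*

(b) *For $n\ge1$, the Turán determinant $\Delta_n=P_n^2-P_{n-1}P_{n+1}$ is positive on $(-1,1)$ and vanishes at $\pm1$.*

(c) *Every product $P_mP_n$ is a nonnegative linear combination of the $P_k$.*

### Earlier work

Lasser [4] proved (c) when $\alpha\ge0$, when $\lambda=0$, and when $\nu=0$ and $\lambda<\alpha+\frac12$. He conjectured it whenever $\lambda<\alpha+\frac12$. General criteria of Szwarc [9, 10] show that (a) implies (b) and (c), so the main problem is (a).

Kahler's proof of (a) divides the parameter space into several regions. In most of them it combines a sign analysis of the rational function in (1), or of its derivative, with the theory of chain sequences. The remaining region requires two auxiliary families of random walk polynomials, the supports of their measures, and Turán's inequality for one of these families. An appendix to [3] gives a longer alternative for that region.

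Szwarc [11] later gave a shorter argument for part of the range. It settles $\nu=0$. In our notation, his Corollary 2 applies when $\lambda<\alpha+\frac12$ and $\nu(\beta-4\lambda)\le4\lambda^2$, which excludes small $\lambda$ for every $\nu>0$. I know of no proof for the full range other than those in [3].

### What is new

The main contribution is the proof of (a) through identity (5) below, which treats all parameters at once in a few lines.

The normalization behind it, and the plan of showing that ratios of values at $1$ are monotone, come from Szwarc [10, 11]. For $\nu=0$, identity (5) is a ratio form of the sum-of-squares formula for Laguerre Turán determinants in [12] and [10, Proposition 3]. Kahler [3, Section 4] tried associated Laguerre polynomials in two normalizations and showed that the required inequality fails for both. Identity (5) shows that it holds for a third.

We also prove (b) and (c) directly, so Section 2 is a complete proof of Theorem 1 that quotes no other result. The argument for (b) shortens that of [10]. The argument for (c) condenses the discrete maximum principle of [9] into one telescoping sum.

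Sections 3 and 4 reprove the other two main results of [3]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

### (a) Monotonicity

Define $r_0=0$ and
$$\frac{t_n+\beta}{r_{n+1}}+t_nr_n=d_n\quad(n\ge0).\tag{3}$$
If $r_n\le1$, then $d_n-t_nr_n\ge t_n+\beta>0$. Hence $0<r_{n+1}\le1$ for all $n\ge0$. We have
$$c_n=\frac{t_n}{d_n}\,r_n,\qquad a_n=\frac{t_n+\beta}{d_nr_{n+1}},\tag{4}$$
because these two expressions add up to $1$ and satisfy (1).

Subtract (3) from the same equation with $n+1$ in place of $n$. Since $t_{n+1}=t_n+1$ and $d_{n+1}=d_n+2$, the result is
$$\boxed{(t_n+\beta+1)\Big(\frac1{r_{n+1}}-\frac1{r_{n+2}}\Big)=t_n(r_{n+1}-r_n)+\Big(r_{n+1}+\frac1{r_{n+1}}-2\Big).}\tag{5}$$
The last bracket is nonnegative, so $r_n\le r_{n+1}$ implies $r_{n+1}\le r_{n+2}$. As $r_0<r_1$, the sequence $(r_n)$ is nondecreasing. The factor $t_n/d_n=t_n/(2t_n+\beta+2\lambda)$ is strictly increasing and less than $\frac12$. Now (4) gives (a). ∎

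### (b) Turán's inequality

Clearly $\Delta_n(\pm1)=0$ for $n\ge1$. Fix $x\in(-1,1)$ and put
$$F_c(u,v)=cu^2-xuv+(1-c)v^2 .$$
Eliminating $P_{n-1}$, respectively $P_{n+2}$, by means of (2) gives
$$c_n\Delta_n=F_{c_n}(P_n,P_{n+1}),\qquad a_{n+1}\Delta_{n+1}=F_{c_{n+1}}(P_n,P_{n+1}).\tag{6}$$
The form $F_{1/2}$ is positive definite. Also $P_n(x)$ and $P_{n+1}(x)$ cannot both vanish, since (2) would then force $P_0(x)=0$.

Suppose $\Delta_n>0$, as is true for $\Delta_0=1$. The affine function $c\mapsto F_c(P_n,P_{n+1})$ is then nonnegative at $c_n$ and positive at $\frac12$. Hence it is positive at $c_{n+1}\in(c_n,\frac12)$, that is, $\Delta_{n+1}>0$. ∎

### (c) Nonnegative linearization

Put $h_0=1$, $h_{n+1}=h_na_n/c_{n+1}$ and $\pi_n=h_nP_n$. With the convention $a_{-1}\pi_{-1}=0$, equation (2) becomes
$$x\pi_n=c_{n+1}\pi_{n+1}+a_{n-1}\pi_{n-1}.$$
Fix $1\le m\le n$. Let $\sigma_{-1}=0$ and $\sigma_j=\pi_{n-j}+\pi_{n-j+2}+\dots+\pi_{n+j}$ for $0\le j\le n$. Since $a_i+c_i=1$, for $1\le j\le n$ we have
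$$x\sigma_{j-1}=a_{n-j}\pi_{n-j}+\sigma_{j-2}+c_{n+j}\pi_{n+j},\qquad \sigma_j=\pi_{n-j}+\sigma_{j-2}+\pi_{n+j}.$$
For $0\le k\le m$ set
$$T_k=c_k\pi_k\sigma_{m-k}-a_{k-1}\pi_{k-1}\sigma_{m-k-1},$$
so that $T_0=0$ and $T_m=c_m\pi_m\pi_n$. With $j=m-k\ge1$,
$$\begin{aligned}T_{k+1}-T_k&=\pi_k\,(x\sigma_{j-1}-a_k\sigma_{j-2}-c_k\sigma_j)\\&=(a_{n-j}-c_k)\,\pi_k\pi_{n-j}+(c_{n+j}-c_k)\,\pi_k\pi_{n+j}.\end{aligned}$$
Both coefficients are positive by (a). Summing over $k<m$ expresses $\pi_m\pi_n$ as a positive combination of products $\pi_k\pi_l$ with $k<m$. Since $\pi_0=1$, induction on the smaller index proves (c). ∎

This completes the proof of Theorem 1.

## 3. The amenability theorem

Let $A$ be the space of series $f=\sum f_nP_n$ with $\|f\|=\sum|f_n|<\infty$. By Theorem 1(c) and $P_k(1)=1$, we have $\|P_mP_n\|=1$. Thus $A$ is a commutative Banach algebra, namely the algebra $\ell^1(h)$ of [3].

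We have $|P_n|\le1$ on $[-1,1]$. To see this, write (2) as $a_n(P_{n+1}-xP_n)=c_n(xP_n-P_{n-1})$. Since $c_n<a_n$, the quantity
$$(1-x^2)P_n^2+(P_{n+1}-xP_n)^2=(1-x^2)P_{n+1}^2+(xP_{n+1}-P_n)^2$$
is nonincreasing in $n$, and it starts at $1-x^2$. So elements of $A$ define continuous functions on $[-1,1]$. Since $\|x\|=1$, the Hermitian characters of $A$ are exactly the evaluations at points of $[-1,1]$.

We recall the definitions.

- $A$ is *point amenable* if it has no nonzero bounded point derivation at any point of $[-1,1]$.
- $A$ is *weakly amenable* if it has no nonzero bounded derivation into $A^*$.
- $A$ is *amenable* if, for each Banach $A$-bimodule $X$, every bounded derivation $A\to X^*$ is inner.
- The unital algebra $A$ is *right character amenable* if the same holds for every $X$ whose left action is given by a character.

**Theorem 2** (Kahler [3, Theorem 5.1]). *Let $\alpha>-\frac12$ and $\lambda,\nu\ge0$. Then $A$ is*

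(i) *point amenable if and only if $\lambda=0$ and $\alpha<\frac12$;*

(ii) *weakly amenable if and only if $\lambda=\nu=0$ and $\alpha<0$;*

(iii) *never right character amenable, and never amenable.*

The proof in [3] uses the random walk families again, and quotes the case $\lambda=0$ from earlier work, chiefly [2]. We prove all cases from the growth of $h_n$.

We use two textbook facts [8]. By Favard's theorem, the $P_n$ are orthogonal for a probability measure $\mu$ on $[-1,1]$, with $\int P_n^2\,d\mu=1/h_n$. The Christoffel–Darboux formula reads
$$\sum_{k=0}^nh_kP_k^2=a_nh_n\,(P_{n+1}'P_n-P_n'P_{n+1}).\tag{7}$$

On polynomials, a point derivation at $x$ is a multiple of $p\mapsto p'(x)$. A derivation $D:A\to A^*$ satisfies $D(p)(q)=L(p'q)$, where $L=D(P_1)$. Since polynomials are dense in $A$, this gives Lasser's criteria [5, 6]:

- There is a nonzero bounded point derivation at $x$ if and only if $\sup_n|P_n'(x)|<\infty$.
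- $A$ fails to be weakly amenable if and only if some nonzero $L\in A^*$ satisfies
$$\sup_{m,n}|L(P_n'P_m)|<\infty.\tag{8}$$

### Two estimates

Since $(c_n)$ is increasing and $a_nc_{n+1}\to\frac14$, we have $c_n\to\frac12$. We write $\asymp$ when each side is at most a constant times the other, and $(s)_n=s(s+1)\cdots(s+n-1)$.

**Lemma 3.** *If $\lambda>0$, then $h_n$ grows faster than every power of $n$. If $\lambda=0$, then*
$$h_n\asymp\begin{cases}n^\beta&\text{if }\nu=0\text{ or }\beta>1,\\ n\log^2n&\text{if }\nu>0,\ \beta=1,\\ n^{2-\beta}&\text{if }\nu>0,\ \beta<1.\end{cases}$$

*Proof.* By Theorem 1(a) and (1),
$$\frac{h_{n+1}}{h_n}>2a_n=1+(1-2c_n),\qquad(1-2c_n)^2>1-4a_nc_{n+1}=\frac{2\lambda}n+O(n^{-2}).$$
So if $\lambda>0$, then $\log h_n$ is at least a positive multiple of $\sqrt n$.

Let $\lambda=0$. Put $\rho_{-1}=0$, $\rho_0=1$, $\rho_n=1/(r_1\cdots r_n)$ and $R_n=\rho_nP_n$. By (4),
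$$(t_n+\beta)R_{n+1}-d_nxR_n+t_nR_{n-1}=0\quad(n\ge0).\tag{9}$$
At $x=1$ this says $(t_n+\beta)(\rho_{n+1}-\rho_n)=t_n(\rho_n-\rho_{n-1})$. Together with (4), it gives
$$\rho_n=\sum_{k=0}^n\frac{(\nu)_k}{(\nu+\beta)_k},\qquad h_n=\frac{d_n}{d_0}\,\frac{(\nu+\beta)_n}{(\nu+1)_n}\,\rho_n^2\asymp n^\beta\rho_n^2.\tag{10}$$
If $\nu=0$, then $\rho_n=1$. If $\nu>0$, the $k$th summand is $\asymp k^{-\beta}$. ∎

The next lemma uses the bounded-variation method for Turán determinants of Máté and Nevai [7].

**Lemma 4.** *For fixed $x\in(-1,1)$,*
$$h_n(P_n^2+P_{n+1}^2)\asymp1,\qquad|P_n'|+|P_{n+1}'|\asymp n/\sqrt{h_n}.$$

*Proof.* Let $(y_n)_{n\ge k}$ be a real sequence satisfying the recurrence (2) for $n>k$. Put $e_n=a_nh_nF_{c_n}(y_n,y_{n+1})$. The computation behind (6) gives $e_{n+1}=a_nh_nF_{c_{n+1}}(y_n,y_{n+1})$, so
$$e_{n+1}-e_n=(c_{n+1}-c_n)\,a_nh_n\,(y_n^2-y_{n+1}^2).\tag{11}$$
Choose $N$ and $\varepsilon>0$ with $F_{c_n}(u,v)\ge\varepsilon(u^2+v^2)$ for $n\ge N$. For such $n$, each of $e_n,e_{n+1}$ is at most $1+(c_{n+1}-c_n)/\varepsilon$ times the other. The product of these factors converges. The finitely many steps $(y_n,y_{n+1})\mapsto(y_{n+1},y_{n+2})$ with $n<N$ are fixed invertible linear maps. Hence
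$$h_n(y_n^2+y_{n+1}^2)\asymp h_k(y_k^2+y_{k+1}^2),\tag{12}$$
uniformly in $y$ and in $n\ge k\ge0$. Taking $y_n=P_n(x)$ and $k=0$ proves the first claim. With (7), it also gives the lower bound in the second.

Differentiating (2) gives $a_nP'_{n+1}-xP_n'+c_nP'_{n-1}=P_n$. Hence $P_n'=\sum_{k\ge0} y^{(k)}_n$, where $y_n^{(k)}=0$ for $n\le k$, $y^{(k)}_{k+1}=P_k/a_k$, and $y^{(k)}$ satisfies (2) for $n>k$. By (12) and the first claim, $y_n^{(k)}=O(h_n^{-1/2})$ uniformly in $k$. At most $n$ terms are nonzero, which gives the upper bound. ∎

### Proof of Theorem 2(i)

By (7), $P'_{n+1}(1)-P_n'(1)\ge1$. By symmetry, $P_n'$ is therefore unbounded at both endpoints. At an interior point, Lemma 4 shows that $P_n'$ is bounded if and only if $n^2=O(h_n)$. By Lemma 3, this holds exactly when $\lambda>0$ or $\beta\ge2$. ∎

### Proof of Theorem 2(ii)

If $\lambda>0$, evaluation at $0$ satisfies (8) by the proof of (i). So let $\lambda=0$.

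**The case $\nu>0$ or $\alpha\ge0$.** Here $n=O(h_n)$ by Lemma 3. Let $P_n^*$ denote the polynomials with $\nu+1$ in place of $\nu$. We claim that, for $n\ge1$,
$$(1-x^2)P_n'=t_nr_nP_{n-1}-nxP_n+(n-t_nr_n)P^*_{n-1}.\tag{13}$$
Substitute the sequences $(R_n')$, $(nR_n)$ and $(t_nR_{n-1})$ for $(R_n)$ in the left side of (9). For $n\ge1$, using (9) at $n$ and $n-1$, the results are respectively
$$d_nR_n,\qquad d_nxR_n-2t_nR_{n-1},\qquad d_nR_n-2t_nxR_{n-1}.$$
Therefore $B_n=(1-x^2)R_n'+nxR_n-t_nR_{n-1}$ satisfies (9) for $n\ge1$. Since $B_0=0$ and $B_1$ is constant, $B_n$ is a scalar multiple of $P^*_{n-1}$. Evaluating at $1$ gives (13).

The summands in (10) are nonincreasing, so $0\le1-r_n=(\rho_n-\rho_{n-1})/\rho_n\le1/(n+1)$. Hence $n-t_nr_n=t_n(1-r_n)-\nu$ is bounded.

Take $L(q)=\int(1-x^2)q\,d\mu$. By (13), orthogonality and $|P^*_{n-1}P_m|\le1$,
$$L(P_n'P_m)=O\Big(\frac n{h_{n-1}}+\frac n{h_{n+1}}+1\Big)=O(1)$$
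uniformly in $m$. So $A$ is not weakly amenable.

**The case $\nu=0$ and $\alpha<0$.** Here $0<\beta<1$, $h_n\asymp n^\beta$ and $c_n=n/(2n+\beta)$. The $P_n$ are the ultraspherical polynomials. By [8, §4.7], $d\mu$ is a multiple of $(1-x^2)^\alpha dx$, and
$$P_n=\frac{P'_{n+1}}{n+1}-\frac{xP_n'}{n+\beta}.$$
Suppose $L\in A^*$ satisfies (8). This identity gives a constant $C$ such that
$$|L(P_nq)|\le C\|q\|/n\qquad(n\ge1,\ q\in A).\tag{14}$$
In particular $\sum h_n|L(P_n)|^2<\infty$. So there is $w\in L^2(\mu)$ with $L(q)=\int qw\,d\mu$ for all polynomials $q$.

Take $y_n=P_n$ in the proof of Lemma 4, so that $e_n=a_nc_nh_n\Delta_n$. By (11), $e_{n+1}-e_n=O(n^{\beta-2})$ uniformly on $[-1,1]$. Hence $e_n$ converges uniformly to a function $e$. By Lemma 4 and the positive definiteness of $F_{1/2}$, we have $e>0$ on $(-1,1)$.

For each polynomial $q$, (14) gives $L(qe_n)=O(h_n/n)\to0$, so $\int qew\,d\mu=0$. Thus $ew=0$ almost everywhere, whence $w=0$ and $L=0$. So $A$ is weakly amenable. ∎

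### Proof of Theorem 2(iii)

By Lemmas 3 and 4, $P_n(0)\to0$. Such decay is a known obstruction to character amenability (compare [1]). Here is a direct argument.

View $A\cong\ell^1$ as the dual of the space of null sequences. Multiplication by a polynomial is given by a band matrix, so it is weak\*-continuous. By norm approximation, so is multiplication by any $g\in A$. Since $P_n(0)\to0$, the ideal $I=\{f\in A:f(0)=0\}$ is weak\*-closed.

With the actions $g\cdot f=gf$ and $f\cdot g=g(0)f$, the space $I$ is therefore the dual of a Banach bimodule whose left action is given by evaluation at $0$. The map $D(g)=g-g(0)$ is a bounded derivation $A\to I$. If it were inner, then $x=D(x)=xf$ for some $f\in I$. Continuity would give $f(0)=1$, a contradiction. ∎

## 4. The extended parameter range

Theorem 6.1 of [3] concerns $\lambda\ge0$ and $-\nu<\beta\le0$. It states that Theorem 1 remains true there and that $A$ is not point amenable. This also follows quickly.

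Since $t_n+\beta>0$, equations (3) and (4) still show that $0<c_n<1$ for $n\ge1$. With $s=2t_n+\beta+1>2|\alpha|\ge1$, equation (1) reads
$$4a_nc_{n+1}=\frac{s^2-4\alpha^2}{s^2-1}\cdot\frac{s-1}{s-1+2\lambda}\cdot\frac{s+1}{s+1+2\lambda}.$$
Each factor is positive, is nondecreasing in $s$, and tends to $1$. Hence $c_n<c_{n+1}$ implies $c_{n+1}<c_{n+2}$, and $c_n$ increases strictly to $\frac12$.

This proves (a), and the proofs of (b), (c) and Lemmas 3 and 4 apply unchanged. Lemma 3 gives $n^2=O(h_n)$. By Lemma 4, there is a nonzero bounded point derivation at every $x\in(-1,1)$.
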